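\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\Mm}{\mathbf{M}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Bm}{\mathbf{B}_-}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Nlc}{\operatorname{Nlc}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Log canonical closures of generalized pairs with vertical lc centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a generalized lc pair with arbitrary nef part to have a good minimal model over a base. The condition is tested along finitely many reduced schemes, built from the generic fibers of the lc centers. It extends the closure theorem of Hacon and Liu to lc centers that miss the given open subset of the base. We also give a version whose hypothesis along these centers involves only the nef part, and we show that relative semi-ampleness of a generalized log canonical divisor can be checked on reduced fibers.
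\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\Cc$. The nef part of a generalized pair (g-pair) is not assumed to be NQC unless we say so, and the ambient variety counts as a glc center. For a sub-glc g-sub-pair $(X,B,\Mm)/U$ and a point $u\in U$, not necessarily closed, we put
$$V_u(X,B,\Mm):=\Big(\bigcup T\Big)\times_U\operatorname{Spec}k(u).$$
Here $T$ runs over the glc centers whose image in $U$ is the closure $\bar u$ of $u$, and the union is reduced. Thus $V_u$ is a reduced projective scheme over $k(u)$, and it is empty for all but finitely many $u$. We write $\Bm$ for the diminished base locus and $N_\sigma$ for Nakayama's negative part, both relative to $U$.

Our main result says that the existence of a good minimal model is decided along the schemes $V_u$.

\begin{thm}\label{thm: main}
Let $(X,B,\Mm)/U$ be a glc g-pair such that $D:=K_X+B+\Mm_X$ is pseudo-effective$/U$. The following are equivalent.
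\begin{enumerate}
\item $(X,B,\Mm)/U$ has a good minimal model.
\item There are a projective birational morphism $h:W\to X$ from a normal variety and an $\Rr$-Cartier $\Rr$-divisor $0\le N\le N_\sigma(h^*D)$ with the following property. Write
$$P:=h^*D-N=K_W+\Delta+\Mm_W.$$
Then for every $u\in U$, the scheme $V_u(W,\Delta,\Mm)$ is disjoint from $\Bm(P)$, and the restriction of $P$ to it is semi-ample.
\end{enumerate}
\end{thm}

The first application is a closure theorem in which glc centers may lie outside the open set.

\begin{thm}\label{thm: closure}
Let $(X,B,\Mm)/U$ be a glc g-pair, $D:=K_X+B+\Mm_X$, and $U^0\subset U$ an open subset such that $X^0:=X\times_UU^0\ne\emptyset$. Assume that
\begin{enumerate}
\item the restriction of $(X,B,\Mm)$ to $X^0$ has a good minimal model over $U^0$, and
\item for every $u\notin U^0$, the scheme $V_u(X,B,\Mm)$ is disjoint from $\Bm(D)$, and the restriction of $D$ to it is semi-ample.
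\end{enumerate}
Then $(X,B,\Mm)/U$ has a good minimal model.
\end{thm}

For NQC g-pairs, both requirements in (2) can be traded for one requirement on the nef part.

\begin{thm}\label{thm: nef part}
Let $(X,B,\Mm)/U$ be an NQC glc g-pair such that $K_X+B+\Mm_X$ is pseudo-effective$/U$. Let $(W,B_W,\Mm)$ be its crepant pullback to a model to which $\Mm$ descends, let $U^0\subset U$ be open, and put $X^0:=X\times_UU^0$. Assume that
\begin{enumerate}
\item $X^0=\emptyset$, or the restriction of $(X,B,\Mm)$ to $X^0$ has a good minimal model over $U^0$,
\item $\Mm_W$ is semi-ample on $V_u(W,B_W,\Mm)$ for every $u\notin U^0$, and
\item pseudo-effective projective lc pairs have good minimal models in dimension $<\dim X$, and also in dimension $\dim X$ if $X^0=\emptyset$.
\end{enumerate}
Then $(X,B,\Mm)/U$ has a good minimal model.
\end{thm}

Hypothesis (3) is about usual pairs and is classical in dimension at most $3$. In all dimensions it follows from the non-vanishing and log abundance theorems of the recent preprint \cite{OAI26}, together with \cite{Has18}. We keep it as a hypothesis so that no proof here depends on that preprint. Our other theorems do not use it. We do not know whether NQC can be removed from Theorem \ref{thm: nef part}.

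In positive characteristic, relative semi-ampleness of a line bundle is a fiberwise property, by Cascini and Tanaka \cite{CT20}. This fails in characteristic zero, but it holds for generalized log canonical divisors.

\begin{thm}\label{thm: fibers}
Let $(X,B,\Mm)/U$ be a glc g-pair. Then $K_X+B+\Mm_X$ is semi-ample$/U$ if and only if it is semi-ample on $(X_y)_{\mathrm{red}}$ for every closed point $y\in U$.
\end{thm}

The closure theorem for lc pairs is due to Hacon and Xu \cite{HX13}; see also \cite{Bir12,Has19}. For the g-pairs of Birkar and Zhang \cite{BZ16}, Hacon and Liu \cite[Theorem 1.1]{HL23} proved it when $\Mm$ is NQC and trivial over $U^0$, and they deduced the existence of $\Qq$-factorial NQC glc flips. Liu and Xie removed the triviality assumption \cite[Theorem 1.3]{LX23}. Hu and Liu weakened NQC to linear decomposability \cite[Theorem 1.4]{HuL26} and constructed all glc flips. Each of these closure theorems requires every glc center to meet $X^0$, which is the case where condition (2) of Theorem \ref{thm: closure} is vacuous. Semi-ampleness results for nef adjoint divisors of g-pairs can also be found in \cite{Hu21,Cha22,LX23}.

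Some condition on the centers outside $X^0$ is unavoidable. In Section \ref{sec: applications} we show that neither half of condition (2) in Theorem \ref{thm: closure} can be dropped, that $V_u$ cannot be replaced by its irreducible components, and that Theorem \ref{thm: fibers} fails without the glc assumption.

\medskip

\noindent\textit{Sketch of the proof}. We prove Theorem \ref{thm: main} by induction on the dimension. As in \cite{HX13,Has19}, the canonical bundle formula reduces us to the case where $D$ is big. After a change of ground field, induction shows that an MMP with scaling terminates away from finitely many fibers.

The main point is special termination along the centers inside these fibers. No rational decomposition of the g-pair is available there. Instead we use the Lipschitz continuity of $N_\sigma$ on the big cone to bound how much the MMP can change the restriction of any Cartier divisor to such a center. Together with a bound on local Cartier indices, an idea taken from \cite{HuL26}, this gives the discreteness needed for the argument of Shokurov and Fujino \cite{Fuj07}.

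We then glue the semi-ample restrictions to the centers. The principle that finiteness of the gluing relation is decided at generic points of strata comes from Koll\'ar \cite{Kol13} and was used for g-pairs in \cite{LX23}. We implement it by taking traces of sections, in the spirit of \cite{Fuj00}. Hashizume's theorem on non-lc pairs \cite{Has23} finishes the proof.

\medskip

\noindent\textit{Structure of the paper}. Section 2 lists the tools that we use. Section 3 describes good minimal models in terms of positive parts. Sections 4 and 5 treat gluing and special termination. Section 6 proves Theorem \ref{thm: main}, and Section 7 contains the remaining proofs and the examples.

\section{Preliminaries}

Our terminology is that of \cite{KM98,BCHM10,HL23}. Statement numbers in \cite{HL23} refer to the arXiv version. The base $U$ is normal and quasi-projective, and the structure morphism $\pi:X\to U$ is projective but need not be surjective. When a g-pair $(X,B,\Mm)$ is given, $D$ denotes $K_X+B+\Mm_X$ and ``center'' means glc center.

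The algebraic closure of the function field of a complex variety is abstractly isomorphic to $\Cc$. Results over $\Cc$ therefore apply to the components of geometric generic fibers.

\subsection{Generalized pairs}

Let $(X,B,\Mm)$ be gdlt. Its centers are normal. They are $X$ and the components of intersections of components of $\lfloor B\rfloor$. Near their generic points, $(X,B)$ is log smooth and $\Mm$ descends. Adjunction to a center $T$ gives a gdlt g-pair $(T,B_T,\Mm^T)$ whose centers are the centers of $X$ contained in $T$. See \cite[Section 2]{HaLi22} and \cite[Theorem 6.1]{Has22}.

\begin{thm}[{\cite[Theorems 2.1.1, 2.1.7, and Section 11]{CHLX23}}]\label{thm: chlx}
Let $(X,B,\Mm)/U$ be a glc g-pair.
\begin{enumerate}
\item Every $D$-negative extremal ray over $U$ is spanned by a curve $C$ with $-D\cdot C\le2\dim X$.
\item Every union of centers is Du Bois, hence seminormal.
\item Let $f:X\to Z$ be a contraction over $U$ with $D\sim_{\Rr,Z}0$. Then $D\sim_\Rr f^*(K_Z+B_Z+\Mm^Z_Z)$ for a glc g-pair $(Z,B_Z,\Mm^Z)/U$ whose centers are exactly the images of the centers of $(X,B,\Mm)$.
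\end{enumerate}
\end{thm}

We use (2) in two ways. Let $Y$ be a union of centers. First, if $Y'$ is reduced and $\phi:Y'\to Y$ is proper and surjective with connected fibers, then $\phi_*\Oo_{Y'}=\Oo_Y$. Second, in the gdlt case, a section of a line bundle on $Y$ is the same as a family of sections on the centers in $Y$ that is compatible with inclusions.

\begin{thm}[{\cite[Theorem 1.2 and Section 3]{Bir20}}]\label{thm: connectedness}
Let $(X,B,\Mm)/Z$ be gdlt, where $f:X\to Z$ is a contraction and $D\sim_{\Rr,Z}0$. If the fiber of $\lfloor B\rfloor$ over a closed point $z$ is disconnected, then every center meeting $f^{-1}(z)$ dominates $Z$.
\end{thm}

For a pair $(X,\Delta)$ with log resolution $h$ and $K_W+\Delta_W=h^*(K_X+\Delta)$, the scheme $\Nlc(X,\Delta)$ is defined by the ideal $h_*\Oo_W(-\lfloor\Delta_W\rfloor+\Delta_W^{=1})$.

\begin{thm}[{\cite[Theorem 1.1]{Has23}}]\label{thm: hashizume}
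Let $(X,\Delta)/U$ be a pair and $H$ an ample$/U$ $\Rr$-divisor such that $L:=K_X+\Delta+H$ is pseudo-effective$/U$. Assume that $\Bm(L)\cap\Nlc(X,\Delta)=\emptyset$ and that $L|_{\Nlc(X,\Delta)}$ is semi-ample$/U$. Then some $L$-MMP$/U$ ends with a model on which the transform of $L$ is semi-ample$/U$.
\end{thm}

The original statement uses the non-nef locus, which is contained in $\Bm(L)$.

\subsection{Semi-ample $\Rr$-line bundles}

On a possibly reducible scheme $Y$ projective over a base, an element $L\in\Pic(Y)_\Rr$ is \emph{semi-ample} if it is a non-negative combination of relatively globally generated line bundles. Then $L=g^*H$ with $H$ relatively ample, for a contraction $g:Y\to Z$. Let $\Lambda(L)$ be the smallest subspace of $\Pic(Y)_\Rr$ that is defined over $\Qq$ and contains $L$.

\begin{lem}\label{lem: perturb}
Let $\phi:Y'\to Y$ be a morphism such that $\phi^*L$ is semi-ample over some base. If $L'\in\Lambda(L)$ is close to $L$, then $\phi^*L'$ is semi-ample over that base, with the same contraction.
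\end{lem}
\begin{proof}
Write $\phi^*L=g^*H$ with $g:Y'\to Z$ as above. The condition $\phi^*L'\in g^*\Pic(Z)_\Rr$ is linear and defined over $\Qq$, so it holds on $\Lambda(L)$. Now $g^*$ is injective and ampleness is open.
\end{proof}

Hence the following facts pass from line bundles to $\Rr$-line bundles. Semi-ampleness is local on the base and spreads out from its local rings. It descends along faithfully flat base changes, and along projective morphisms $\phi$ with $\phi_*\Oo=\Oo$. If a divisor is semi-ample over an open set $U^0$, then its stable base locus over $U$ lies over $U\setminus U^0$.

\subsection{Negative parts}

Let $G$ be a pseudo-effective$/U$ $\Rr$-Cartier $\Rr$-divisor on $X$, and let $A$ be ample$/U$. The set $\Bm(G)$ is the union of the base loci of the systems $|G+tA/U|_\Rr$ for $t>0$. For a prime divisor $v$ over $X$, put
$$\sigma_v(G):=\lim_{t\downarrow0}\,\inf\{\mult_vE\mid E\in|G+tA/U|_\Rr\}.$$
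Then $N_\sigma(G)=\sum\sigma_v(G)v$, summed over the prime divisors on $X$. We write $N_\sigma(G/Z)$ when the base is $Z$. If $|G/U|_\Rr\neq\emptyset$, these numbers are finite, and the \emph{positive part} of $G$ is the $\mathbf b$-divisor
$$\PP(G):=\overline G-\sum_{v\text{ over }X}\sigma_v(G)v.$$

We recall the basic properties from \cite[Chapter III]{Nak04} and \cite[Section 3]{LX25}. The function $\sigma_v$ is homogeneous, subadditive, lower semicontinuous, and invariant under birational pullback. In particular $\sigma_v(G)=\lim_{t\downarrow0}\sigma_v(G+tC)$ if $|C/U|_\Rr\ne\emptyset$. We have $\sigma_v(G)=0$ unless the center of $v$ lies in $\Bm(G)$. Since base ideals commute with flat base change, $\sigma_v$ is compatible with shrinking $U$ and with passing to geometric generic fibers.

\begin{lem}\label{lem: sigma}
Assume that $|G/U|_\Rr\ne\emptyset$.
\begin{enumerate}
\item If $0\le N\le N_\sigma(G)$ is $\Rr$-Cartier, then $\sigma_v(G)=\sigma_v(G-N)+\mult_vN$ for all $v$. That is, $\PP(G-N)=\PP(G)$.
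\item Let $f:X\to Z$ be a contraction over $U$ with $X$ $\Qq$-factorial. If $G\sim_{\Rr,Z}F\ge0$ and $F$ is very exceptional over $Z$, then $F\le N_\sigma(G)$.
\item Let $h:W\to X$ be projective birational with $W$ $\Qq$-factorial, and let $h^*G=P+N$ with $0\le N\le N_\sigma(h^*G)$. Let $E\ge0$ be an $\Rr$-divisor each of whose components is $h$-exceptional or a component of $N$. Then $E\le N_\sigma(P+E)$ and $\PP(P+E)=\PP(G)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Subadditivity gives $\le$. For $\epsilon\in(0,1)$ and small $t$, every member of $|G+tA/U|_\Rr$ contains $(1-\epsilon)N$. Hence $\sigma_v(G)\ge\sigma_v(G-N+\epsilon N)+(1-\epsilon)\mult_vN$, and we let $\epsilon\to0$.

(2) The divisor $F-N_\sigma(F/Z)$ is effective and very exceptional. By (1), its negative part over $Z$ is zero. So it vanishes by the general negativity lemma \cite[Lemma 3.3]{Bir12}. Thus $N_\sigma(G)\ge N_\sigma(G/Z)=F$.

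(3) Choose $k\ge1$ and an exceptional $F\ge0$ with $E\le kN+F$. By (1) and (2), $\sigma_v(kh^*G+F)=k\sigma_v(P)+\mult_v(kN+F)$. Subadditivity applied to
$$kh^*G+F=(P+E)+(k-1)P+(kN+F-E)$$
gives $\sigma_v(P+E)\ge\sigma_v(P)+\mult_vE$. Now apply (1).
\end{proof}

By (1) and (2), $\PP(G)$ is unchanged by $G$-non-positive birational contractions. It is also unchanged by small birational maps under which $G$ stays $\Rr$-Cartier.

\begin{lem}\label{lem: base locus descent}
Let $f:X\to Z$ be an equidimensional contraction over $U$ between normal varieties, and let $G$ be $\Rr$-Cartier on $Z$. If $x\notin\Bm(f^*G)$, then $f(x)\notin\Bm(G)$.
\end{lem}
\begin{proof}
As $\Bm$ is a countable union of closed sets, we may assume that $x$ is closed. Cutting by general hypersurfaces of large degree through $x$, we find a subvariety through $x$ that is finite and surjective over $Z$. Let $\nu:Z'\to Z$ be its normalization in a Galois closure. Some point over $f(x)$ lies outside $\Bm(\nu^*G)$, so by Galois invariance all of them do. Let $H$ be ample$/U$ with $G+H$ $\Qq$-Cartier. Locally on $U$, a multiple of $\nu^*(G+H)$ has a section that vanishes at none of these points. Its norm does not vanish at $f(x)$.
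\end{proof}

\subsection{MMP with scaling}\label{subsec: mmp}

Let $(X,B,\Mm)/U$ be glc, with $X$ $\Qq$-factorial klt and $D$ pseudo-effective$/U$. Choose $A$ such that $A$ and $D+A$ are ample$/U$. For $t>0$ we have $D+tA\sim_{\Rr,U}K_X+\Delta_t$ for a klt pair with $\Delta_t$ big$/U$ \cite[Section 3]{HaLi22}. By \cite{BCHM10} there is therefore a $D$-MMP$/U$ with scaling of $A$,
$$X=X_1\dashrightarrow X_2\dashrightarrow\cdots,$$
which terminates or has scaling numbers $\lambda_i\to0$. If it terminates, we continue it by identity maps, with positive numbers $\lambda_i$ decreasing to $0$. A subscript $i$ denotes the strict transform on $X_i$. For $t\in[\lambda_i,\lambda_{i-1}]$, the divisor $D_i+tA_i$ is semi-ample$/U$ and
\begin{equation}\label{eq: scaling}
\PP(D+tA)=\overline{D_i+tA_i}.
\end{equation}
So every component of $N_\sigma(D)$ is eventually contracted. A point $x$ lies outside $\Bm(D)$ if and only if every $X\dashrightarrow X_i$ is an isomorphism near $x$.

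\section{Models}

The arguments of this section adapt those of \cite{BH14} and \cite[Theorem 4.1]{Bir12}. We include them because the nef part need not be NQC.

\begin{defn}
An $\Rr$-Cartier $\Rr$-divisor $G$ is \emph{good} over $U$ if $|G/U|_\Rr\neq\emptyset$ and $\PP(G)=\overline P$ for a semi-ample$/U$ $\Rr$-divisor $P$ on some birational model.
\end{defn}

\begin{lem}\label{lem: contract N}
Let $(X,B,\Mm)/U$ be glc with $X$ $\Qq$-factorial klt. Assume that $D=P+N$, where $N=N_\sigma(D)$ and $P$ is semi-ample$/U$ with contraction $X\to Z$. Then a finite sequence of steps of a $D$-MMP$/U$, all defined over $Z$, contracts $N$. In particular $N=N_\sigma(D/Z)$.
\end{lem}
\begin{proof}
For $k>0$, the identity $(k+1)D=(D+kP)+kN$ shows that $N_\sigma(D+kP)=N$. So an MMP with scaling for $(X,B,\Mm+k\overline P)/U$ contracts $N$ after finitely many steps.

The divisor $P$ is pulled back from $\sum r_jH_j$, with $r_j>0$ and $H_j$ ample$/U$ Cartier divisors on $Z$. Take $k>2\dim X/\min r_j$. By Theorem \ref{thm: chlx}(1) and induction on the steps, each step is $P$-trivial and hence defined over $Z$. On the last model, the transform of $D$ is pulled back from $Z$. This gives the final assertion.
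\end{proof}

\begin{lem}\label{lem: good}
A glc g-pair $(X,B,\Mm)/U$ has a good minimal model if and only if $D$ is good over $U$.
\end{lem}
\begin{proof}
Let $X'$ be a good minimal model. On a common resolution, $p^*D=q^*D'+E$ with $E\ge0$ exceptional over $X'$ \cite[Lemma 3.8]{HL23}. Hence $\PP(D)=\overline{D'}$.

Conversely, take a log smooth model of $(X,B,\Mm)$ to which $\PP(D)$ descends. It has the same positive part, so it has a good minimal model by Lemma \ref{lem: contract N}. By \cite[Lemma 3.10]{HL23}, this is a good minimal model of $(X,B,\Mm)/U$.
\end{proof}

\begin{lem}\label{lem: linear}
Let $(X,B,\Mm)/U$ be glc with $D$ good. Let $C$ be $\Rr$-Cartier. Assume that for some $s>0$, the divisor $D+sC$ is big$/U$ and $\Rr$-linearly equivalent over $U$ to the log canonical divisor of a gklt g-pair on $X$. Then $t\mapsto\PP(D+tC)$ is affine on some interval $[0,t_0]$ with $t_0>0$.

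In particular, suppose that $D',C'$ are $\Rr$-Cartier on a birational model and $\PP(D+tC)=\overline{D'+tC'}$ for two values $t\in[0,t_0]$. Then $\PP(D)=\overline{D'}$, and $D'$ is semi-ample$/U$.
\end{lem}
\begin{proof}
We may take $s=1$. On a high log resolution $h:W\to X$ there are exceptional divisors $F_0,F_1\ge0$ such that $G_0:=h^*D+F_0$ and $G_1:=h^*(D+C)+F_1$ are the classes of a gdlt and a gklt g-pair respectively. Put $G_t:=(1-t)G_0+tG_1$. Then $\PP(G_t)=\PP(D+tC)$ for $t\in[0,1]$.

Let $W\dashrightarrow Y\to Z$ be given by Lemma \ref{lem: contract N} for $G_0$. For small $\tau>0$, the map $W\dashrightarrow Y$ is also a partial $G_\tau$-MMP. So $G_{\tau,Y}$ is a big gklt class. By \cite[Lemma 4.4]{BZ16} and \cite{BCHM10}, it has a good minimal model $Y\dashrightarrow Y'$ over $Z$.

The divisor $G_{0,Y}$ is the pullback of an ample$/U$ divisor on $Z$. Hence for all small $t\ge0$, the map $W\dashrightarrow Y'$ is $G_t$-non-positive and $G_{t,Y'}$ is semi-ample$/U$. For these $t$ we get $\PP(G_t)=\overline{G_{t,Y'}}$.
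\end{proof}

\begin{cor}\label{cor: termination}
In the setting of Subsection \ref{subsec: mmp}, if $D$ is good over $U$, then $D_i$ is semi-ample$/U$ for $i\gg0$. For the same sequence $X_i$, this remains true after restricting to an open subset of $U$ or passing to a geometric generic fiber.
\end{cor}
\begin{proof}
The identity \eqref{eq: scaling} survives these base changes. Apply Lemma \ref{lem: linear} with $\lambda_i<\lambda_{i-1}\le t_0$. Once $D_i$ is nef over the new base, all later steps are isomorphisms there.
\end{proof}

\section{Gluing}

\begin{lem}\label{lem: fibration}
Let $(X,B,\Mm)/Z$ be gdlt, where $f:X\to Z$ is a contraction and $D\sim_{\Rr,Z}0$. Let $V$ be the union of the centers that map into a given closed subset of $Z$.
\begin{enumerate}
\item $f_*\Oo_V=\Oo_{f(V)}$.
\item If $T$ is a center and $z\in f(V)$ is a closed point, then every connected component of $T\cap f^{-1}(z)$ meets $V$.
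\end{enumerate}
\end{lem}
\begin{proof}
By Theorem \ref{thm: chlx}, $f(V)$ is seminormal. So for (1) it is enough to show that $V\cap f^{-1}(z)$ is connected. Replacing $Z$ by an \'etale neighborhood of $z$, we may assume that every center has a non-empty connected fiber over $z$.

We prove the following by induction on the dimension of a center $T$. All minimal centers in $T$ have the same image $m(T)$ in $Z$, and the union $T^\flat$ of the centers in $T$ with image $m(T)$ has a connected fiber over $z$.

Suppose that $T$ is minimal, or that the fiber of $\lfloor B_T\rfloor$ over $z$ is disconnected. Then all centers in $T$ have image $f(T)$, by Theorem \ref{thm: connectedness} applied to the Stein factorization of $T\to Z$. So $T^\flat=T$.

Otherwise $\lfloor B_T\rfloor$ is connected. If two of its components $T',T''$ meet, they contain a common minimal center. Then $m(T')=m(T'')$, and $T'^\flat$ meets $T''^\flat$ over $z$. So $m(T)$ is well defined, and $T^\flat$ is either $T$ or the union of the $T'^\flat$. This completes the induction.

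Since $V$ contains a minimal center, it contains $X^\flat$. The fiber of every center over $z$ is connected and meets $X^\flat$. Both assertions follow.
\end{proof}

\begin{lem}\label{lem: birational}
Let $V$ be a union of centers of a gdlt g-pair on $X$. Let $q:Y\to X$ be a projective birational morphism that is an isomorphism over the generic point of every center. Then the strict transform $V_Y$ of $V$ satisfies $q_*\Oo_{V_Y}=\Oo_V$.
\end{lem}
\begin{proof}
Let $x\in V$, and let $T$ be the unique minimal center through $x$. Every center $T'\ni x$ is normal, so the fiber of $T'_Y$ over $x$ is connected. It contains the fiber of $T_Y$. Hence $V_Y\to V$ has connected fibers.
\end{proof}

\begin{thm}\label{thm: gluing}
Let $Y$ be a union of centers of a gdlt g-pair $(X,B,\Mm)/U$, and define $V_u(Y)$ using only the centers in $Y$. Assume that $D|_T$ is semi-ample$/U$ for every center $T\subset Y$, and that $D|_{V_u(Y)}$ is semi-ample for every $u\in U$. Then $D|_Y$ is semi-ample$/U$.
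\end{thm}
\begin{proof}
We may assume that $U$ is affine. Let $f_T:T\to Z_T$ be the contraction defined by $D|_T$. By Lemma \ref{lem: perturb}, we may replace $D$ by a line bundle $L$ that is semi-ample on each $V_u(Y)$ and such that each $L|_T$ is pulled back from an ample line bundle on $Z_T$. An inclusion $T'\subset T$ induces a finite morphism $Z_{T'}\to Z_T$.

Let $Y_k$ be the union of the centers $T\subset Y$ with $\dim Z_T\le k$. We prove by induction on $k$ that $L|_{Y_k}$ is semi-ample, starting from $Y_{-1}=\emptyset$.

\medskip

\noindent\textbf{Step 1}. We set up the section rings. Consider the centers $T\subset Y$ with $\dim Z_T=k$, and let $\mathcal T$ be a class of the equivalence relation on them generated by inclusion. Centers in different classes meet only inside $Y_{k-1}$. All $T\in\mathcal T$ have the same image $\bar u$ in $U$.

For $T\in\mathcal T$, let $R_T:=\bigoplus_{m\ge0}H^0(T,L^m)$. This is a normal domain, and we write $F_T$ for its fraction field. Put $\partial_T:=f_T(T\cap Y_{k-1})$. Let $I_T\subset R_T$ be the radical ideal spanned by the sections of positive degree that vanish on $\partial_T$.

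The set $T\cap Y_{k-1}$ is the union of the centers in $T$ that map into $\partial_T$. So Lemma \ref{lem: fibration}(1) gives
\begin{equation}\label{eq: boundary}
(f_T)_*\Oo_{T\cap Y_{k-1}}=\Oo_{\partial_T}.
\end{equation}
For $T'\subset T$ in $\mathcal T$, the map $R_T\to R_{T'}$ is injective and finite. By Lemma \ref{lem: fibration}(2), the preimage of $\partial_T$ in $Z_{T'}$ is $\partial_{T'}$. Therefore
\begin{equation}\label{eq: radical}
I_{T'}=\sqrt{I_TR_{T'}}.
\end{equation}

Let $R\subset\prod R_T$ and $F\subset\prod F_T$ consist of the families that are compatible with all inclusions in $\mathcal T$. Then $R$ is a graded ring, and $F$ is a field containing $k(u)$ that embeds in each $F_T$. By hypothesis, a power of $L$ is globally generated on $V_u(Y)$. After clearing denominators, generating sections give elements of $R$. The ring $R_T\otimes k(u)$ is finite over the $k(u)$-algebra that they generate. Hence each $F_T$ is a finite extension of $F$.

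\medskip

\noindent\textbf{Step 2}. We put all the $R_T$ inside one ring. Let $\Omega/F$ be a finite Galois extension splitting every $F_T$, with group $G$. Consider the graph whose vertices are the pairs $(T,\iota)$, where $\iota:F_T\to\Omega$ is an $F$-embedding. For $T'\subset T$, we join $(T',\iota')$ to $(T,\iota'|_{F_T})$.

We claim that this graph is connected. Let $\mathcal C$ be a connected component and $H\subset G$ its stabilizer. Embeddings can be restricted and extended, so $\mathcal C$ has a vertex over every $T$. Let $a\in\Omega^H$ and $(T,\iota)\in\mathcal C$. The stabilizer of $\iota$ lies in $H$, so $a\in\iota(F_T)$. Two vertices of $\mathcal C$ over $T$ differ by an element of $H$, so $\iota^{-1}(a)$ depends only on $T$. These elements form a compatible family, so $a\in F$. Thus $H=G$. Since $G$ is transitive on the embeddings of each $F_T$, the claim follows.

Let $\bar R$ be the integral closure of $\iota(R_T)$ in $\Omega$, and let $\bar I$ be the radical of $\iota(I_T)\bar R$. By the claim and \eqref{eq: radical}, neither depends on $(T,\iota)$. In particular both are $G$-stable. Since $R_T$ is normal and $I_T$ is radical,
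$$\bar R\cap F=R\qquad\text{and}\qquad\bar I\cap\iota(R_T)=\iota(I_T).$$

\noindent\textbf{Step 3}. We construct sections on $Y_k$. Let $s$ be a section of a positive power of $L$ on $Y_{k-1}$. By \eqref{eq: boundary} and Serre vanishing, after replacing $s$ by a power, there are homogeneous $s_T\in R_T$ that agree with $s$ on $T\cap Y_{k-1}$. For $T'\subset T$ we have $s_T-s_{T'}\in I_{T'}$. Since the graph is connected, all the elements $\iota(s_T)$ are congruent modulo $\bar I$.

The average of the $G$-conjugates of one of them lies in $R$, and its $T$-component is congruent to $s_T$ modulo $I_T$ for every $T$. We take its homogeneous part of the same degree as $s$. Doing this for each class $\mathcal T$ extends $s$ to $Y_k$. By induction, the stable base locus of $L|_{Y_k}$ therefore misses $Y_{k-1}$ and every $f_T^{-1}(\partial_T)$.

Now let $z\in Z_T\setminus\partial_T$, and choose a homogeneous $s\in I_T$ that does not vanish at $z$. The non-leading coefficients of the polynomial $\prod_{g\in G}(x-g\iota(s))$ lie in $R\cap\bar I$. Since $s$ is a root, some homogeneous part of one of these coefficients does not vanish at $z$. It extends by zero to a section on $Y_k$. Thus $L|_{Y_k}$ is semi-ample.
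\end{proof}

\section{Special termination}\label{sec: special}

In this section $(X,B,\Mm)/U$ is glc, $(X,\Supp B)$ is log smooth, $\Mm$ descends to $X$, and $|D/U|_\Rr\ne\emptyset$. We fix an MMP as in Subsection \ref{subsec: mmp}. For $i\gg0$ its steps are flips or identities, and the centers of $X_i$ are the transforms $T_i$ of the centers $T\not\subset\Bm(D)$. Fix such a center $T\ne X$. Before restricting a divisor to $T$, we move it in its $\Rr$-linear equivalence class if necessary.

Let $p:Y\to X$ and $q:Y\to X_i$ be a common resolution that is an isomorphism over the generic point of $T$. For an $\Rr$-divisor $G$ on $X$ and a prime divisor $\Gamma$ over $T$, put
$$c_i(G,\Gamma):=\mult_\Gamma\big((q^*G_i-p^*G)|_{T_Y}\big).$$
This is linear in $G$ and invariant under $\sim_{\Rr,U}$. We have
\begin{equation}\label{eq: lower bounds}
\begin{aligned}
c_i(G,\Gamma)&\ge-\mult_\Gamma(G|_T)&&\text{if }G\ge0\text{ and }T\not\subset\Supp G,\\
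c_i(G,\Gamma)&\ge0&&\text{if }T\cap\Bm(G)=\emptyset.
\end{aligned}
\end{equation}
The second inequality follows from the first, applied to members of $|G+tA/U|_\Rr$ with $t\to0$.

The log discrepancies $a_i(\Gamma):=a(\Gamma,T_i,B_{T_i},\Mm^T)$ satisfy $a_i(\Gamma)=a_1(\Gamma)-c_i(D,\Gamma)$. By the negativity lemma they are non-decreasing in $i$. At a flip, $a_i(\Gamma)<a_{i+1}(\Gamma)$ exactly when the center of $\Gamma$ on $T_i$ lies in the flipping locus, or equivalently, when its center on $T_{i+1}$ lies in the flipped locus.

\begin{lem}\label{lem: index}
Assume that $\Gamma$ is a divisor on $T_i$ with $a_i(\Gamma)>0$, and let $G$ be a Cartier divisor on $X$. Then $mc_i(G,\Gamma)\in\mathbb Z$ for some positive integer $m\le1/a_i(\Gamma)$.
\end{lem}
\begin{proof}
Let $m$ be the Cartier index of $G_i$ at a general point $x$ of $\Gamma$. Let $\rho:X'\to X_i$ be the index one cover near $x$. It has one point over each general point of $\Gamma$. Let $S$ be the sum of the components of $\lfloor B_i\rfloor$ containing $T_i$. Then $(X_i,S)$ is dlt and $T_i$ is a minimal lc center of it. As $\rho$ is \'etale over the smooth locus, $(X',\rho^*S)$ is dlt.

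The components of $T':=\rho^{-1}(T_i)$ are minimal lc centers through one point. So $T'$ is irreducible and normal. The morphism $T'\to T_i$ has degree $m$ and is totally ramified along $\Gamma$. The different on $T'$ is effective, and it is the crepant pullback of the different $\Theta$ of $(X_i,S)$ on $T_i$. Hence $1\ge m\,a(\Gamma,T_i,\Theta)\ge m\,a_i(\Gamma)$.
\end{proof}

\begin{thm}\label{thm: special}
Assume the following.
\begin{enumerate}
\item[(a)] For $i\gg0$, the map $X_i\dashrightarrow X_{i+1}$ is an isomorphism near $\lfloor B_{T_i}\rfloor$.
\item[(b)] We have $D\sim_{\Rr,U}\sum r_lG^l$ with $r_l>0$ and $G^l$ Cartier, such that for all $l$ and $\Gamma$ the set $\{c_i(G^l,\Gamma)\mid\Gamma\text{ is a divisor on }T_i\}$ is bounded below.
\end{enumerate}
Then:
\begin{enumerate}
\item For $j\ge i\gg0$ and $t\in[\lambda_j,\lambda_{j-1}]$, we have $\PP((D_i+tA_i)|_{T_i})=\overline{(D_j+tA_j)|_{T_j}}$.
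\item Suppose also that $D_i|_{T_i}$ is good over $U$ for $i\gg0$. Then for $i\gg0$, the divisor $D_i|_{T_i}$ is semi-ample$/U$ and $X_i\dashrightarrow X_{i+1}$ is an isomorphism near $T_i$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $\dim T>0$.

(1) Fix $i_0\gg0$. Let $i\ge i_0$, and let $\Gamma$ be a prime divisor on $T_{i+1}$ inside the flipped locus. Then $a_{i_0}(\Gamma)<a_{i+1}(\Gamma)\le1$. By (a), the center of $\Gamma$ on $T_{i_0}$ is not contained in $\lfloor B_{T_{i_0}}\rfloor$. The g-pair on $T_{i_0}$ is gklt outside this set. So there are only finitely many such $\Gamma$, and each has $a_{i_0}(\Gamma)>0$.

By (b) and Lemma \ref{lem: index}, the set $\{c_i(D,\Gamma)\mid\Gamma\text{ is a divisor on }T_i\}$ satisfies the DCC. Each time $\Gamma$ occurs in a flipped locus, $c_i(D,\Gamma)$ drops. Hence for $i\gg0$ no divisor on $T_{i+1}$ lies in the flipped locus.

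It follows that $T_i\dashrightarrow T_{i+1}$ extracts no divisor, and that it pushes $(D_i+tA_i)|_{T_i}$ forward to $(D_{i+1}+tA_{i+1})|_{T_{i+1}}$. The Picard number over $U$ of a small $\Qq$-factorialization drops whenever a divisor is contracted. So these maps are eventually small. This proves (1), since $D_j+tA_j$ is semi-ample$/U$.

(2) Fix $i\gg0$. We check the hypothesis of Lemma \ref{lem: linear} on $T_i$, with $C=A_i|_{T_i}$ and $s=\lambda_i$. By \eqref{eq: lower bounds}, $C$ is big$/U$. Hence so is $D_i|_{T_i}+sC$.

Let $S'$ be the sum of the components of $\lfloor B\rfloor$ that do not contain $T$. For small $\epsilon>0$, take a general $0\le A'\sim_{\Rr,U}sA+\epsilon S'$. Adjunction of $(X,B-\epsilon S'+A',\Mm)$ to $T$ is gklt. The map $X\dashrightarrow X_i$ is non-positive for this g-pair, so adjunction of its transform to $T_i$ is gklt too. Its class is $D_i|_{T_i}+sC$, as required.

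By (1) and Lemma \ref{lem: linear}, $\overline{D_j|_{T_j}}=\PP(D_i|_{T_i})$ for infinitely many $j$. The left side is non-increasing in $j$, so equality holds for all $j\gg0$. Then $D_j|_{T_j}$ is semi-ample$/U$, and $a_j(\Gamma)=a_{j+1}(\Gamma)$ for every $\Gamma$. So the flipping locus misses $T_j$.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}

If (1) holds, then $D$ is good by Lemma \ref{lem: good}. We take a resolution $W$ to which $\PP(D)$ descends and put $N=N_\sigma(h^*D)$. Then $P$ is semi-ample$/U$, and (2) holds.

Assume (2). We prove that $D$ is good by induction on $n=\dim X$. The generic fiber of $W$ over its image in $U$ is one of the schemes $V_u$. So $P$ is semi-ample there, and $|D/U|_\Rr\ne\emptyset$. If $\pi(X)$ is a point, then $P$ is semi-ample and $\PP(D)=\overline P$. We may thus assume that $\dim\pi(X)>0$.

\medskip

\noindent\textbf{Step 1}. We simplify the data.

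By Lemma \ref{lem: sigma}(1), condition (2) is preserved when we pull $P$ and $N$ back to a higher model. So we may assume that $\Mm$ descends to $W$ and that $(W,\Supp\Delta)$ is log smooth. We also allow $W$ to be $\Qq$-factorial toroidal, with $\Delta$ supported on the toroidal boundary.

Write $\Delta=\Delta^+-\Delta^-$ with $\Delta^\pm\ge0$ having no common component. The centers of $(W,\Delta^+,\Mm)$ are those of $(W,\Delta,\Mm)$, and none lies in $\Supp\Delta^-$. Each component of $\Delta^-$ is $h$-exceptional or a component of $N$. By Lemma \ref{lem: sigma}(3), we may replace $(X,B,\Mm)$ by $(W,\Delta^+,\Mm)$ and $N$ by $\Delta^-$. With $V_u:=V_u(X,B,\Mm)$, we now have:
\begin{equation}\label{eq: star}
\begin{gathered}
D=P+N,\qquad0\le N\le N_\sigma(D),\qquad\Supp N\text{ contains no center},\\
V_u\cap\Bm(P)=\emptyset\quad\text{and}\quad P|_{V_u}\text{ is semi-ample, for all }u\in U.
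\end{gathered}
\end{equation}

\noindent\textbf{Step 2}. We treat the case where $P$ is not big$/U$.

Over some open set $U^1$ meeting $\pi(X)$, the divisor $P$ is semi-ample. It defines a contraction onto a variety $Z^1$ of dimension less than $n$. By \cite[Theorem 1.1]{ADK13} and \cite[Proposition 4.4, Remark 4.5]{AK00}, we can choose the toroidal model in Step 1 so that it has an equidimensional contraction $f:X\to Z$ over $U$, where $Z$ is a smooth birational model of $Z^1$.

Write $P\sim_\Rr f^*P_Z+R$ with $R\ge0$ very exceptional over $Z$. By Lemma \ref{lem: sigma}(2), $R\le N_\sigma(P)$. So $\Supp R$ misses every $V_u$. It also misses $\pi^{-1}(U^1)$, so $P_Z$ is big$/U$. Next write
$$N+R=f^*N_Z+F,$$
where $N_Z,F\ge0$ and the vertical part of $F$ is very exceptional over $Z$. With $D_Z:=P_Z+N_Z$, we have $D\sim_\Rr f^*D_Z+F$.

Lemma \ref{lem: contract N}, applied over $U^1$, shows that $N_\sigma(F/Z)$ contains the horizontal part of $F$. So $F-N_\sigma(F/Z)$ is very exceptional. It is then zero by Lemma \ref{lem: sigma}(1) and (2). Hence a $D$-MMP$/Z$ with scaling $X\dashrightarrow X'$ contracts $F$. It is an isomorphism outside $\Supp F$, in particular at the generic point of every center, and $D'$ is $\Rr$-linearly equivalent to the pullback of $D_Z$.

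By Theorem \ref{thm: chlx}(3), we may assume that $D_Z=K_Z+B_Z+\Mm^Z_Z$ for a glc g-pair with $V_u(Z,B_Z,\Mm^Z)=f(V_u)$. We verify condition (2) for the decomposition $D_Z=P_Z+N_Z$.

First, let $Q$ be a prime divisor on $Z$. Choose a component $v$ of $f^*Q$ outside $\Supp F$, and let $e$ be its multiplicity in $f^*Q$. Then
$$e\mult_QN_Z=\mult_v(N+R)\le\sigma_v(D)\le\sigma_v(f^*D_Z)\le e\,\sigma_Q(D_Z).$$
Thus $N_Z\le N_\sigma(D_Z)$.

Second, let $A$ be ample$/U$ and $\epsilon\in(0,1)$. For small $t>0$, every member of $|P+tA/U|_\Rr$ contains $(1-\epsilon)R$. Subtracting it shows that $\Bm(f^*P_Z)\subset\Bm(P)$. By Lemma \ref{lem: base locus descent}, $f(V_u)$ misses $\Bm(P_Z)$.

Third, let $X''$ be a gdlt model of $X'$, and let $Y$ be the closure of the graph of $X''\dashrightarrow X$. Then $Y\to X''$ is an isomorphism over the generic point of every center. Let $V''$ be the union of the centers of $X''$ that map into $\bar u$. By Lemmas \ref{lem: fibration} and \ref{lem: birational}, the morphism $\phi:(V''_Y)_u\to f(V_u)$ satisfies $\phi_*\Oo=\Oo$. It factors through $V_u$, where $f^*P_Z\sim_\Rr P$ is semi-ample. So $P_Z$ is semi-ample on $f(V_u)$.

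By induction, $(Z,B_Z,\Mm^Z)/U$ has a good minimal model $Z^m$. By \cite[Lemma 3.8]{HL23}, the pullback of $D'$ to a high resolution is the sum of the pullback of a semi-ample$/U$ divisor on $Z^m$ and an effective divisor whose image in $Z^m$ has codimension at least $2$. By Lemma \ref{lem: sigma}, $D'$ is good. Hence so is $D$.

\medskip

From now on $D$ is big$/U$, and we use a log smooth model in Step 1. We run an MMP as in Section \ref{sec: special}. By \eqref{eq: star}, no center lies in $\Bm(D)$.

\medskip

\noindent\textbf{Step 3}. We show that for $i\gg0$, $D_i$ is semi-ample over the complement of a finite set.

The largest open subset of $U$ over which $D_i$ is semi-ample grows with $i$. So it equals a fixed set $U^0$ for $i\gg0$. Suppose that $u\notin U^0$ is not closed. Shrink $U$ around $u$, and choose a morphism $U\to\mathbb A^1$ that is not constant on $\bar u$.

Pass to the geometric generic fiber over $\mathbb A^1$. Log smoothness and \eqref{eq: star} are preserved, and the dimension drops by one. By induction and Corollary \ref{cor: termination}, $D_i$ is semi-ample over the new base for $i\gg0$. By flat descent it is semi-ample over a neighborhood of $u$, a contradiction.

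So $U\setminus U^0$ is finite. Let $V:=\bigsqcup_{u\notin U^0}V_u$. This is the union of the centers that miss $\pi^{-1}(U^0)$.

\medskip

\noindent\textbf{Step 4}. We show that the MMP is eventually an isomorphism near $V$.

We apply Theorem \ref{thm: special} to the centers $T\subset V$ in order of increasing dimension, so that (a) holds. Choose $\epsilon>0$ such that $D-\epsilon A$ is big$/U$. By convexity,
$$\sigma_v(D+tA)\ge\sigma_v(D)-\tfrac t\epsilon\,\sigma_v(D-\epsilon A).$$
Hence there is a constant $\kappa>0$ such that $N_\sigma(D+tA)\ge(1-\kappa t)N$ for all $t>0$.

Let $\Gamma$ be a prime divisor over $T$, and put $\nu:=\mult_\Gamma(N|_T)$. For $i\gg0$, \eqref{eq: scaling} and Lemma \ref{lem: sigma}(1) give $c_i(D+\lambda_iA,\Gamma)\le-(1-\kappa\lambda_i)\nu$. Also $N_i=0$, so $c_i(N,\Gamma)=-\nu$. Combining these with \eqref{eq: lower bounds}, we get
\begin{equation}\label{eq: key}
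c_i(P,\Gamma)\ge0,\qquad c_i(A,\Gamma)\ge0,\qquad c_i(P,\Gamma)+\lambda_ic_i(A,\Gamma)\le\kappa\nu\lambda_i.
\end{equation}
In particular $c_i(A,\Gamma)\le\kappa\nu$. If $G$ is any Cartier divisor and $kA+G$ is ample$/U$ with $k>0$, then $c_i(G,\Gamma)\ge-k\kappa\nu$. This proves (b).

Fix $i\gg0$. By the first inequality in \eqref{eq: key}, $\overline{D_i|_{T_i}}\ge\overline{P|_T}$, so $|D_i|_{T_i}|_\Rr\neq\emptyset$. By \eqref{eq: key} again, the $\mathbf b$-divisors $\overline{(D_j+\lambda_jA_j)|_{T_j}}$ converge coefficientwise to $\overline{P|_T}$. Theorem \ref{thm: special}(1) now gives
$$\PP(D_i|_{T_i})=\lim_{j\to\infty}\PP((D_i+\lambda_jA_i)|_{T_i})=\overline{P|_T}.$$
So $D_i|_{T_i}$ is good, and Theorem \ref{thm: special}(2) applies.

Write $V_i$ for the transform of $V$. We conclude that $V_i\cap\Bm(D_i)=\emptyset$ for $i\gg0$.

\medskip

\noindent\textbf{Step 5}. We show that $D_i|_{V_i}$ is semi-ample for $i\gg0$.

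Let $p:Y\to X$ and $q:Y\to X_i$ be a common resolution that is an isomorphism over the generic points of the centers. If a prime divisor $v$ on $Y$ meets $V_Y$, then $\sigma_v(P)=\sigma_v(D_i)=0$. Since $\PP(P)=\PP(D_i)$, it follows that $p^*P=q^*D_i$ near $V_Y$. So $q^*D_i|_{V_Y}$ is semi-ample, and we apply Lemma \ref{lem: birational}.

\medskip

\noindent\textbf{Step 6}. We treat the remaining centers.

Let $T\ne X$ be a center that meets $\pi^{-1}(U^0)$. Again (a) holds by induction on $\dim T$. For $i\gg0$, $D_i$ is semi-ample over $U^0$, so some member of $|D_i/U|_\Rr$ does not contain $T_i$. The corresponding member of $|D/U|_\Rr$ does not contain $T$. By \eqref{eq: lower bounds}, its components give (b).

The g-pair $(T_i,B_{T_i},\Mm^T)/U$ satisfies condition (2) of Theorem \ref{thm: main} with $h=\mathrm{id}$ and $N=0$. For $u\in U^0$ this follows from Step 3, and for $u\notin U^0$ it follows from Steps 4 and 5. By induction on $n$, $D_i|_{T_i}$ is good. So Theorem \ref{thm: special}(2) applies.

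Fix $i\gg0$ and put $S:=\lfloor B_i\rfloor$. Then $S\cap\Bm(D_i)=\emptyset$, and $D_i$ is semi-ample$/U$ on every center in $S$. By Steps 3 and 5, it is semi-ample on every $V_u(S)$. Theorem \ref{thm: gluing} shows that $D_i|_S$ is semi-ample$/U$.

\medskip

\noindent\textbf{Step 7}. We finish the proof.

Write $D_i\sim_{\Rr,U}2H+E$, where $H$ is ample$/U$, $E\ge0$, and $S\subset\Supp E$. Let $g:Y\to X_i$ be a log resolution of $(X_i,B_i+E)$ to which $\Mm$ descends, and let $K_Y+B_Y+\Mm_Y=g^*D_i$. Choose an exceptional divisor $F\ge0$ with $-F$ ample over $X_i$. For $0<\delta\ll\epsilon\ll1$, take a general effective divisor $A_Y$ with small coefficients in the ample class $\Mm_Y+\epsilon g^*H-\delta F$. Put
$$\Theta_Y:=B_Y+\epsilon g^*E+\delta F+A_Y,\qquad\Theta:=g_*\Theta_Y.$$
Then $K_Y+\Theta_Y=g^*(K_{X_i}+\Theta)$ and $K_{X_i}+\Theta+\epsilon H\sim_{\Rr,U}(1+\epsilon)D_i$.

We have $\lfloor\Theta_Y\rfloor=\lfloor B_Y\rfloor$ and $\Theta_Y^{=1}=0$. So the ideal of $\Nlc(X_i,\Theta)$ is $g_*\Oo_Y(-\lfloor B_Y\rfloor)$, which is the ideal of the reduced scheme $S$. By Theorem \ref{thm: hashizume}, $D_i$ is good. Hence $D$ is good, and Lemma \ref{lem: good} gives (1).\qed

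\section{Proof of Theorems \ref{thm: closure}, \ref{thm: nef part}, and \ref{thm: fibers}}\label{sec: applications}

\begin{proof}[Proof of Theorem \ref{thm: closure}]
By Lemma \ref{lem: good}, we may pass to a $\Qq$-factorial gdlt model. Run an MMP with scaling. By (2), it is an isomorphism near $V_u$ for every $u\notin U^0$. By (1) and Corollary \ref{cor: termination}, $D_i$ is semi-ample over $U^0$ for $i\gg0$. So Theorem \ref{thm: main} applies to $X_i$, with $h=\mathrm{id}$ and $N=0$. Since $\PP(D)=\PP(D_i)$, the divisor $D$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: fibers}]
Assume that $D$ is semi-ample on all reduced closed fibers. Then $D$ is nef$/U$, so $\Bm(D)=\emptyset$. Fix $u\in U$, and let $V$ be the union of the centers with image $\bar u$. Fix also a finitely generated subgroup of $\Pic(X)$ that spans $\Lambda(D)$.

By Lemma \ref{lem: perturb}, for each closed point $y\in\bar u$ we can write $D$ as a positive combination of line bundles $L_1,\dots,L_r$ in this subgroup that are globally generated on $(X_y)_{\mathrm{red}}$. There are countably many tuples, and $\Cc$ is uncountable. So one tuple works for a Zariski dense set of points $y$.

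Over a dense open subset of $\bar u$, the fibers of $V$ are reduced and the direct images of the $L_j|_V$ commute with base change. Hence each $L_j$ is globally generated on $V_u$. By Theorem \ref{thm: main}, $D$ is good. As $\PP(D)=\overline D$, it is semi-ample$/U$. The converse is clear.
\end{proof}

For Theorem \ref{thm: nef part} we need another gluing statement. The scheme $V_u$ need not be equidimensional, so we first enlarge it to an slc pair.

\begin{lem}\label{lem: slc}
Let $(X,B,\Mm)/U$ be a $\Qq$-factorial NQC gdlt g-pair, and let $u\in U$. Let $Y\to X$ be a log resolution that is an isomorphism over the generic points of the centers, and assume that $\Mm=\sum\mu_l\overline{M^l}$ with $\mu_l>0$ and $M^l$ nef$/U$ Cartier divisors on $Y$. Suppose that $\Mm_Y$ is semi-ample on the strict transform of $V_u$, and that $D$ is semi-ample on each component of $V_u$. Then $D|_{V_u}$ is semi-ample.
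\end{lem}
\begin{proof}
Vary the $\mu_l$ and the coefficients of $B$ in the smallest rational affine subspace that contains them. By Lemma \ref{lem: perturb}, we may assume that they are rational. Extend scalars to $\overline{k(u)}$. We call the components of the geometric generic fibers of the centers with image $\bar u$ \emph{strata}.

Take $m$ even and sufficiently divisible, and let $s$ be a general section of $m\Mm_Y$ on the strict transform of $V_u$. For a stratum $T$, let $G_T$ be the pushforward to $T$ of $\frac1m\operatorname{div}(s|_{T_Y})$. Then $(T,B_T+G_T)$ is dlt. Iterated residues and division by $s$ give isomorphisms
\begin{equation}\label{eq: residues}
\Oo_X(mD)|_T\cong\Oo_T(m(K_T+B_T+G_T)).
\end{equation}
They commute with residues along inclusions of strata.

Let $S_1,\dots,S_r$ be the components of $\lfloor B\rfloor$, and let $I(T)$ index those that contain $T$. In $V_u\times(\mathbb P^1)^r$, consider the reduced scheme
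$$\Sigma:=\bigcup_T\Sigma_T,\qquad\Sigma_T:=T\times(\mathbb P^1)^{I(T)}\times\{0\}^{\{1,\dots,r\}\setminus I(T)}.$$
It is equidimensional, because $\dim T+|I(T)|$ is constant. If $\Sigma_T\cap\Sigma_{T'}$ is not empty, its codimension is the size of the symmetric difference of $I(T)$ and $I(T')$. So it is a divisor only when one stratum is a divisor in the other, and then $\Sigma$ has an ordinary node at its generic point.

Let $\tilde\Sigma$ be the demi-normalization of $\Sigma$ \cite[Section 5.1]{Kol13}. Equip $\Sigma_T$ with the sum of the pullbacks of $B_T+G_T$ and of the toric boundary. This gives an lc pair whose boundary contains the conductor. Removing the conductor leaves a boundary $\Xi$ on $\tilde\Sigma$.

Multiply the isomorphisms \eqref{eq: residues} by $(\bigwedge_{j\in I(T)}dy_j/y_j)^{\otimes m}$, where the $y_j$ are the coordinates on the factors $\mathbb P^1$. The results have matching residues along the nodes. So $\Oo(m(K_{\tilde\Sigma}+\Xi))$ is the pullback of $\Oo_X(mD)$ in codimension one, and hence everywhere. Thus $(\tilde\Sigma,\Xi)$ is a projective slc pair whose log canonical divisor is semi-ample on the normalization. By \cite[Theorem 1.4]{FG14} (see also \cite{HX16}), it is semi-ample.

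A pluricanonical section on $\tilde\Sigma$ gives sections of a multiple of $D$ on all strata. They are compatible along inclusions of codimension one, hence along all inclusions. So they define a section on $V_u$. The sections obtained in this way have no common zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: nef part}]
We use induction on $\dim X$. Replace $X$ by a sufficiently high proper log smooth model. This creates no new glc places \cite[Lemmas 3.6, 3.7]{HL23}, so the hypotheses are preserved. Now $\Mm=\sum\mu_l\overline{M^l}$ with $\mu_l>0$ and $M^l$ nef$/U$ Cartier divisors on $X$. Run an MMP with scaling.

Suppose that $X^0=\emptyset$. Then $\Mm_X$ is semi-ample on the geometric generic fiber of $X\to\pi(X)$. So $D$ is there the class of an lc pair, and it is good by (3). By Corollary \ref{cor: termination}, $D$ is good over an open set meeting $\pi(X)$. We may therefore assume that $X^0\ne\emptyset$. Then $D_i$ is semi-ample over $U^0$ for $i\gg0$.

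We apply Theorem \ref{thm: special} to the centers $T\ne X$ not contained in $\Bm(D)$, in order of increasing dimension. For (b), we use the decomposition
$$D=(K_X+\lfloor B\rfloor)+\{B\}+\sum\mu_lM^l.$$
The $M^l$ and the components of $\{B\}$ are handled by \eqref{eq: lower bounds}. The number $c_i(K_X+\lfloor B\rfloor,\Gamma)$ is the difference of the log discrepancies of $\Gamma$ for the differents of $(X,\lfloor B\rfloor)$ and $(X_i,\lfloor B_i\rfloor)$. It is at least $-1$ when $\Gamma$ is a divisor on $T_i$.

For $i\gg0$, the g-pair $(T_i,B_{T_i},\Mm^T)/U$ is NQC and pseudo-effective, and it satisfies (1). Its glc places are glc places of $(T,B_T,\Mm^T)$, so it satisfies (2). By induction, $D_i|_{T_i}$ is good.

Hence for $i\gg0$, the set $\lfloor B_i\rfloor$ misses $\Bm(D_i)$, and $D_i$ is semi-ample$/U$ on each center in it. We apply Lemma \ref{lem: slc} to $X_i$, with a resolution that also dominates $X$. It shows that $D_i$ is semi-ample on $V_u(X_i,B_i,\Mm)$ for $u\notin U^0$. Theorem \ref{thm: closure} now shows that $D_i$ is good, and hence so is $D$.
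\end{proof}

We end with the examples announced in the introduction. In each of them $X\to U$ is a birational morphism of surfaces that is an isomorphism over the complement $U^0$ of one point $u$, and $\Mm=\overline M$.

\begin{ex}
Let $X\to U$ be the minimal resolution of a cone over an elliptic curve, with exceptional curve $E$. Let $M$ be the pullback of a non-torsion divisor of degree zero on the curve. For $(X,E,\Mm)$, the divisor $D\sim M$ is nef$/U$ but not semi-ample$/U$, so there is no good minimal model. Thus semi-ampleness on $V_u$ cannot be dropped from Theorem \ref{thm: closure} or Theorem \ref{thm: nef part}, nor replaced by its numerical version.

Now let $b:X'\to X$ be the blow-up of a point of $E$, with exceptional curve $F$, and consider $(X',E'+\frac12F,\Mm)$. Here $V_u=E'$, and $D'=b^*D+\frac12F$ is ample on $E'$. But $\PP(D')=\overline D$, so again there is no good minimal model. Thus the condition on $\Bm$ in Theorem \ref{thm: closure} is needed.
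\end{ex}

In the next two examples we use the following standard fact. Since the fibers have dimension at most one, a line bundle on a thickening of the exceptional curve extends to $X$ after replacing $U$ by an \'etale neighborhood of $u$.

\begin{ex}
This is a local variant of the nodal cubic example in \cite[Section 2]{LX23}. Let $X\to U$ be the minimal resolution of a cusp whose exceptional divisor $E$ is a cycle of smooth rational curves. Choose $M$ such that $M|_E$ is a non-torsion point of $\Pic^0(E)=\Cc^*$. For $(X,E,\Mm)$, both $M$ and $D$ are trivial on each component of $V_u=E$. Yet $D$ is nef$/U$ and not semi-ample$/U$.
\end{ex}

\begin{ex}
Let $C$ be a smooth projective curve of genus at least $2$. Let $X$ be the total space of $\omega_C^{-1}$, and let $X\to U$ contract the zero section $E$. Then $K_X+2E\sim0$. The kernel of $\Pic(2E)\to\Pic(E)$ is $H^1(C,\omega_C)=\Cc$. Choose $M$ restricting to a non-zero element of it. For the non-glc g-pair $(X,2E,\Mm)$, the divisor $D\sim M$ is trivial on every reduced fiber. No positive multiple of it is trivial on $2E$, so it is not semi-ample$/U$.
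\end{ex}

\begin{thebibliography}{BCHM10}

\bibitem[ADK13]{ADK13} D. Abramovich, J. Denef, and K. Karu, \textit{Weak toroidalization over non-closed fields}, Manuscripta Math. \textbf{142} (2013).

\bibitem[AK00]{AK00} D. Abramovich and K. Karu, \textit{Weak semistable reduction in characteristic 0}, Invent. Math. \textbf{139} (2000).

\bibitem[Bir12]{Bir12} C. Birkar, \textit{Existence of log canonical flips and a special LMMP}, Publ. Math. IH\'ES \textbf{115} (2012).

\bibitem[Bir20]{Bir20} C. Birkar, \textit{On connectedness of non-klt loci of singularities of pairs}, arXiv:2010.08226.

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. D. Hacon, and J. M\textsuperscript{c}Kernan, \textit{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[BH14]{BH14} C. Birkar and Z. Hu, \textit{Polarized pairs, log minimal models, and Zariski decompositions}, Nagoya Math. J. \textbf{215} (2014).

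\bibitem[BZ16]{BZ16} C. Birkar and D.-Q. Zhang, \textit{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. IH\'ES \textbf{123} (2016).

\bibitem[CT20]{CT20} P. Cascini and H. Tanaka, \textit{Relative semi-ampleness in positive characteristic}, Proc. Lond. Math. Soc. \textbf{121} (2020).

\bibitem[Cha22]{Cha22} P. Chaudhuri, \textit{Semiampleness for generalized pairs}, arXiv:2209.01452.

\bibitem[CHLX23]{CHLX23} G. Chen, J. Han, J. Liu, and L. Xie, \textit{Minimal model program for algebraically integrable foliations and generalized pairs}, arXiv:2309.15823.

\bibitem[Fuj00]{Fuj00} O. Fujino, \textit{Abundance theorem for semi log canonical threefolds}, Duke Math. J. \textbf{102} (2000).

\bibitem[Fuj07]{Fuj07} O. Fujino, \textit{Special termination and reduction to pl flips}, in Flips for 3-folds and 4-folds, Oxford Univ. Press, 2007.

\bibitem[FG14]{FG14} O. Fujino and Y. Gongyo, \textit{Log pluricanonical representations and the abundance conjecture}, Compos. Math. \textbf{150} (2014).

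\bibitem[HL23]{HL23} C. D. Hacon and J. Liu, \textit{Existence of flips for generalized lc pairs}, Camb. J. Math. \textbf{11} (2023); arXiv:2105.13590.

\bibitem[HX13]{HX13} C. D. Hacon and C. Xu, \textit{Existence of log canonical closures}, Invent. Math. \textbf{192} (2013).

\bibitem[HX16]{HX16} C. D. Hacon and C. Xu, \textit{On finiteness of B-representations and semi-log canonical abundance}, Adv. Stud. Pure Math. \textbf{70} (2016).

\bibitem[HaLi22]{HaLi22} J. Han and Z. Li, \textit{Weak Zariski decompositions and log terminal models for generalized pairs}, Math. Z. \textbf{302} (2022).

\bibitem[Has18]{Has18} K. Hashizume, \textit{On the non-vanishing conjecture and existence of log minimal models}, Publ. Res. Inst. Math. Sci. \textbf{54} (2018).

\bibitem[Has19]{Has19} K. Hashizume, \textit{Remarks on special kinds of the relative log minimal model program}, Manuscripta Math. \textbf{160} (2019).

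\bibitem[Has22]{Has22} K. Hashizume, \textit{Iitaka fibrations for dlt pairs polarized by a nef and log big divisor}, arXiv:2203.05467.

\bibitem[Has23]{Has23} K. Hashizume, \textit{Minimal model program for normal pairs along log canonical locus}, arXiv:2310.13904.

\bibitem[Hu21]{Hu21} Z. Hu, \textit{An abundance theorem for generalised pairs}, arXiv:2103.11813.

\bibitem[HuL26]{HuL26} Z. Hu and J. Liu, \textit{Existence of the minimal model program for log canonical generalized pairs}, arXiv:2603.03817.

\bibitem[Kol13]{Kol13} J. Koll\'ar, \textit{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \textit{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[LX23]{LX23} J. Liu and L. Xie, \textit{Semi-ampleness of NQC generalized log canonical pairs}, Adv. Math. \textbf{427} (2023); arXiv:2210.01731.

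\bibitem[LX25]{LX25} J. Liu and L. Xie, \textit{Relative Nakayama--Zariski decomposition and minimal models of generalized pairs}, Peking Math. J. \textbf{8} (2025).

\bibitem[Nak04]{Nak04} N. Nakayama, \textit{Zariski-decomposition and abundance}, MSJ Memoirs \textbf{14}, 2004.

\bibitem[OAI26]{OAI26} OpenAI, \textit{Log abundance in characteristic zero}, preprint (2026), github.com/openai/math.

\end{thebibliography}

\end{document}
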